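\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bH}{\mathbf{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Cells and spectra of block dynamics]
{Kazhdan-Lusztig cells and\\ spectra of block dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the problem of ordering energy levels for the cell modules
of the Hecke algebra of any finite Coxeter group. For interactions
which are non-negative in the Kazhdan-Lusztig basis, the answer is
exactly the two-sided order on cells, and the spectral gap always
belongs to the reflection module. We also find the best possible
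rate of convergence of products and averages of orthogonal
projections under given bounds on their pairwise angles. This
determines the rate of convergence of every block dynamics on a
finite thick building.
\end{abstract}

\maketitle

\section{Introduction and description of the results}\label{s1}

All vector spaces below are real. Let $(W,S)$ be a finite Coxeter
system and $\bH$ its Hecke algebra with a parameter $q>0$. Each
subset $I\subset S$ gives an idempotent $p_I\in\bH$. On a building,
$p_I$ averages a function over the residues of type $I$. For $W=S_n$
and $q=1$, it shuffles some blocks of consecutive cards. The elements
\begin{equation}\label{eqdelta}
\Delta=\sum_{I\subset S}\omega_I(1-p_I),\qquad \omega_I\geq 0,
\end{equation}
are both generators of {\em block dynamics} and Hamiltonians of
ferromagnetic chains. The {\em ordering problem}, which goes back to
\cite{LM}, asks which inequalities between the lowest eigenvalues on
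different modules hold regardless of the interaction. Its first
instance is to find the module which carries the spectral gap.

For type $A$ and partitions with two rows, the ordering was found in
\cite{NSS} for nearest neighbor interactions and in \cite{NNS} for a
cone of multi-site interactions. The paper \cite{Ha} treats all
partitions, for $q=1$ and nearest neighbor interactions. For
transpositions on arbitrary graphs, the problem is studied in
\cite{AK}, and the gap is given by the theorem of \cite{CLR}.
Caputo's conjecture, see \cite{AKP}, would extend the latter to
shuffles of arbitrary subsets. For other Coxeter types, the gap of
the walk generated by $S$ is computed in \cite{Ka}, and some special
systematic scans are analyzed in \cite{DR}.

We work in every finite type, for every $q>0$, and with the whole
cone spanned by the Kazhdan-Lusztig basis. This cone contains all
$p_I$ and is closed under products. Theorem~\ref{thmorder} says that
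the spectral radii on two cell modules satisfy an inequality on this
cone if and only if the two cells are comparable in the two-sided
order. For $S_n$, one gets the dominance order
(Corollary~\ref{corA}). Theorem~\ref{thmgap} says that the largest
non-trivial spectral radius is always the one on the reflection
module.

A building may have unequal parameters, and then Kazhdan-Lusztig
positivity is not available. In its place we prove a statement about
arbitrary closed subspaces of a Hilbert space. For two subspaces, the
exact rate of the method of alternating projections is given in
\cite{KW}. For more subspaces, there are various estimates in terms
of angles, see \cite{DH,Ka,Op}. Theorem~\ref{thmproj} gives the exact
worst case, under any prescribed bounds on the pairwise angles, for
every average of products of the projections. As a consequence, the
second eigenvalue and the second singular value of any random or
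systematic block scan on a finite building are those of an explicit
operator on an $|S|$-dimensional space (Theorem~\ref{thmbuild}).

The proofs are short, and they build on several known ideas.
Perron-Frobenius theory in a canonical basis is the method of
\cite{NSS,NNS}. For cell modules it is developed in \cite{KiM}, where
left cells inside one two-sided cell are compared. The domination
argument of Section~\ref{s3} is a Hilbert space analogue of
Dobrushin's method \cite{Do}, and Lemma~\ref{lemdom}\eqref{lemdom.2}
is Kassabov's inequality from \cite{Ka}.

We do not prove Caputo's conjecture. In type $A$ our blocks are
intervals, and for intervals the assertion about the gap alone can
also be reached by monotone coupling, as in \cite{Wi}.

Section~\ref{s2} contains the ordering theorem. Section~\ref{s3},
which is independent of it, deals with projections. The two are
combined in Section~\ref{s4} to obtain the results on spectral gaps.

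\section{The order on cells and spectral radii}\label{s2}

\subsection{Cells and cell modules}\label{s2.1}

In this section $W$ is finite and $q>0$. The algebra $\bH$ has the
standard basis $\{T_w\}$, with $(T_s-q)(T_s+1)=0$ for $s\in S$, and
the {\em Kazhdan-Lusztig basis}
\begin{displaymath}
C_w=q^{-\ell(w)/2}\sum_{y\leq w}P_{y,w}(q)T_y,
\end{displaymath}
denoted by $C'_w$ in \cite{KL}. Write $C_xC_y=\sum_z h_{x,y,z}C_z$.
By \cite[Corollary~1.2]{EW}, the number $h_{x,y,z}$ is the value at
$q^{1/2}$ of a Laurent polynomial with non-negative coefficients. So
$h_{x,y,z}\geq 0$, and its vanishing does not depend on $q$. We also
have $h_{x,y,z}=h_{y^{-1},x^{-1},z^{-1}}$.

Call $a\in\bH$ {\em positive} if it is a non-negative linear
combination of the $C_w$. Call a positive element {\em full} if each
$C_s$, where $s\in S$, occurs in it. Products of positive elements
are positive. If $w_I$ is the longest element of the parabolic
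subgroup $W_I$, then the idempotent
\begin{displaymath}
p_I=\Big(\sum_{w\in W_I}q^{\ell(w)}\Big)^{-1}\sum_{w\in W_I}T_w
\end{displaymath}
is a positive multiple of $C_{w_I}$.

Write $y\leq_L z$ if $C_z$ occurs in some $C_xC_y$, and
$y\leq_{LR}z$ if it occurs in some $C_xC_yC_{x'}$. These are
preorders, and their classes are the left and the two-sided cells.
In this convention, $e$ is the minimum and the longest element $w_0$
is the maximum. Since the $C_s$ generate $\bH$, we have $y\leq_L z$
if and only if $C_z$ occurs in some $C_{s_1}\cdots C_{s_k}C_y$.

We need the following facts. They are contained in Lusztig's
properties P13 and P14, which hold here by \cite[Chapter~15]{Lu2}
and the positivity above.
\begin{enumerate}[$($a$)$]
\item\label{fa} Each left cell $\cL$ contains an involution $d$ such
that $h_{z^{-1},z,d}\neq 0$, for all $z\in\cL$.
\item\label{fb} We have $z\sim_{LR}z^{-1}$, for all $z\in W$.
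\end{enumerate}

The {\em cell module} $M_\cL$ has a basis indexed by $\cL$, in which
$C_x$ acts by the matrix $(h_{x,y,z})_{z,y\in\cL}$. Thus positive
elements act by non-negative matrices, and full elements act by
irreducible ones. The cell modules are the subquotients of a
filtration of the regular module. We denote by $\rho_\cL(a)$ the
spectral radius of $a$ on $M_\cL$.

The next lemma is standard, cf. \cite{KiM}.

\begin{lemma}\label{lemann}
The element $C_y$ acts on $M_\cL$ by a non-zero operator if and only
if $y\leq_{LR}\cL$.
\end{lemma}

\begin{proof}
If $h_{y,z,z'}\neq 0$ with $z,z'\in\cL$, then $y\leq_{LR}z'$.
Conversely, let $y\leq_{LR}\cL$ and let $d$ be as in \eqref{fa}. Then
$C_d$ occurs in some $C_xC_yC_{x'}$. The matrix of $C_d$ is non-zero,
as $h_{d,d,d}\neq 0$. By non-negativity, the matrix of
$C_xC_yC_{x'}$ is non-zero, and hence so is that of $C_y$.
\end{proof}

\subsection{The ordering theorem}\label{s2.2}

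\begin{theorem}\label{thmorder}
Let $\cL$ and $\cL'$ be left cells.
\begin{enumerate}[$($i$)$]
\item\label{thmorder.1} If $\cL\leq_{LR}\cL'$, then
$\rho_\cL(a)\leq\rho_{\cL'}(a)$, for every positive $a$.
\item\label{thmorder.2} If, moreover, $\cL$ and $\cL'$ lie in
different two-sided cells and $a$ is full, then this inequality is
strict.
\item\label{thmorder.3} If $\cL\not\leq_{LR}\cL'$, then there is an
involution $d$ with $\rho_\cL(C_d)>0=\rho_{\cL'}(C_d)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Set $\rho=\rho_\cL(a)$. By the Perron-Frobenius theorem, $a$ has a
non-zero non-negative eigenvector $(u_y)_{y\in\cL}$ in $M_\cL$ with
eigenvalue $\rho$. We regard it as the positive element
$u=\sum u_yC_y$ of $\bH$. Then
\begin{equation}\label{eqau}
au=\rho u+r,
\end{equation}
where $r$ is positive. Now we let this identity act on the other cell
module. Denote by $A$, $U$ and $R$ the non-negative matrices of $a$,
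$u$ and $r$ on $M_{\cL'}$. If $\cL\leq_{LR}\cL'$, then $U\neq 0$ by
Lemma~\ref{lemann}. From \eqref{eqau} we get $A^kU\geq\rho^kU$
entrywise, for all $k$. Hence the spectral radius of $A$ is at least
$\rho$, which is claim~\eqref{thmorder.1}.

In the setup of claim~\eqref{thmorder.2}, suppose that
$\rho_{\cL'}(a)=\rho$. As $A$ is irreducible, there is a row vector
$\varphi$ with strictly positive entries such that
$\varphi A=\rho\varphi$. Then \eqref{eqau} gives $\varphi R=0$, so
$R=0$. Further,
\begin{displaymath}
a^ku=\rho^ku+\sum_{i=0}^{k-1}\rho^{k-1-i}a^ir.
\end{displaymath}
The last sum is positive and kills $M_{\cL'}$. Therefore, if
$w\notin\cL$ and $C_w$ occurs in some $a^ku$, then $C_w$ kills
$M_{\cL'}$.

Pick $y$ with $u_y>0$. By \eqref{fb} and Lemma~\ref{lemann}, there
are $z,z'\in\cL'$ with $h_{y^{-1},z,z'}\neq 0$. For $w=(z')^{-1}$,
this reads $h_{z^{-1},y,w}\neq 0$, so $y\leq_L w$. Since $a$ is full,
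$C_w$ occurs in some $a^ku$. By \eqref{fb}, the element $w$ lies in
the two-sided cell of $\cL'$. Thus $w\notin\cL$, while $C_w$ does not
kill $M_{\cL'}$ by Lemma~\ref{lemann}. This contradiction proves
claim~\eqref{thmorder.2}.

For claim~\eqref{thmorder.3}, take $d\in\cL$ as in \eqref{fa}. Then
$\rho_\cL(C_d)\geq h_{d,d,d}>0$, and $C_d$ kills $M_{\cL'}$ by
Lemma~\ref{lemann}.
\end{proof}

\subsection{Symmetric groups}\label{s2.3}

The operators $T_s$ on the regular module are self-adjoint for the
scalar product $\langle T_x,T_y\rangle=\delta_{x,y}q^{\ell(x)}$.
Hence $\bH$ is semi-simple, and each finite dimensional module has a
scalar product for which all $p_I$ are orthogonal projections. It
follows that the lowest eigenvalue of the element \eqref{eqdelta} on
$M_\cL$ equals
\begin{equation}\label{eqlow}
\sum_I\omega_I-\rho_\cL\Big(\sum_I\omega_Ip_I\Big).
\end{equation}

Let $W=S_n$. By \cite[Theorem~1.4]{KL}, the cell modules are the
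simple modules $S^\lambda$, where $\lambda\vdash n$, and two-sided
cells correspond bijectively to their isomorphism classes. We label
them so that all $T_s$ act on $S^{(n)}$ as $q$. Let
$\varepsilon_\lambda$ be the lowest eigenvalue of $\Delta$ on
$S^\lambda$, and let $\unrhd$ be the dominance order.

\begin{corollary}\label{corA}
We have $\varepsilon_\lambda\leq\varepsilon_\mu$ for all choices of
the weights $\omega_I$ if and only if $\lambda\unrhd\mu$. If
$\lambda\rhd\mu$ and $\omega_{\{s\}}>0$ for all $s\in S$, then
$\varepsilon_\lambda<\varepsilon_\mu$.
\end{corollary}

\begin{proof}
Let $I(\mu)\subset S$ generate the Young subgroup of type $\mu$. The
rank of $p_{I(\mu)}$ on $S^\lambda$ is its trace, so it is continuous
in $q$ and hence constant. By Young's rule, it is non-zero if and
only if $\lambda\unrhd\mu$. Lemma~\ref{lemann} now shows that the
two-sided cells which are $\geq_{LR}w_{I(\mu)}$ are those labeled by
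the $\lambda\unrhd\mu$.

Let $\nu(\mu)$ be the label of the cell of $w_{I(\mu)}$. By the
above, $\nu$ is injective and $\nu(\mu)\unrhd\mu$. As there are
finitely many partitions, $\nu$ is the identity. So $\leq_{LR}$ is
the dominance order, and both inequalities follow from \eqref{eqlow}
and Theorem~\ref{thmorder}. If $\lambda$ does not dominate $\mu$,
then $\Delta=1-p_{I(\mu)}$ gives $\varepsilon_\mu=0$ and
$\varepsilon_\lambda=1$.
\end{proof}

\subsection{Examples}\label{s2.4}

Let $W=S_4$ and $q=1$. Here are the largest eigenvalues of the full
element $a=3+(12)+(23)+(34)$ and of the element $b=3+(14)+(24)+(34)$:
\begin{displaymath}
\begin{array}{c||c|c|c|c|c}
&(4)&(3,1)&(2,2)&(2,1,1)&(1,1,1,1)\\
\hline\hline
a&6&4+\sqrt2&3+\sqrt3&2+\sqrt2&0\\
\hline
b&6&5&3&4&0
\end{array}
\end{displaymath}
The second row is not monotone, cf. \cite{AK}. So, in
Theorem~\ref{thmorder}, the Kazhdan-Lusztig basis cannot be replaced
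by the standard one.

\section{Products of projections}\label{s3}

\subsection{Arrangements and scans}\label{s3.1}

In this section $S$ is any non-empty finite set. Let
$\cV=(V_s)_{s\in S}$ be a family of closed subspaces of a Hilbert
space $X$. For $I\subset S$, let $p_I$ be the orthogonal projection
onto $\bigcap_{s\in I}V_s$, with $p_\varnothing=1$. Set
$p_s=p_{\{s\}}$ and $e_s=1-p_s$. The {\em Friedrichs cosine} of $V_s$
and $V_t$ is $\|p_sp_t-p_{\{s,t\}}\|$. We use two classical facts.
\begin{itemize}
\item Two closed subspaces have the same Friedrichs cosine as their
orthogonal complements, see \cite{De}.
\item If $I=\{t_1,\dots,t_r\}$, then $(p_{t_r}\cdots p_{t_1})^k$
converges strongly to $p_I$, see \cite{Hal}.
\end{itemize}

Fix a symmetric matrix $c=(c_{st})_{s,t\in S}$ with zero diagonal and
with entries in $[0,1]$, and set $G=1-c$. We say that $\cV$ is {\em
$c$-bounded} if, for all $s\neq t$, the Friedrichs cosine of $V_s$
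and $V_t$ is at most $c_{st}$.

A {\em scan} is a formal finite convex combination $a$ of words whose
letters are subsets of $S$. Substituting $p_I$ for each letter $I$
gives an operator $a(\cV)$ on $X$. We have
$a(\cV)p_S=p_Sa(\cV)=p_S$.

Let $E$ be the space with basis $\{\alpha_s:s\in S\}$ and with the
symmetric form $\langle\alpha_s,\alpha_t\rangle=G_{st}$. For
$\xi\in E$, set
\begin{displaymath}
\xi_s=\langle\xi,\alpha_s\rangle\quad\text{ and }\quad
\pi_s\xi=\xi-\xi_s\alpha_s.
\end{displaymath}
If $G$ is positive definite, then the hyperplanes $\alpha_s^\perp$
form a $c$-bounded family $\cE$ with zero intersection. Denote its
projections by $\pi_I$. In the coordinates $\xi_s$, we have
\begin{equation}\label{eqpi}
(\pi_I\xi)_s=\xi_s-\sum_{t,u\in I}G_{st}\,(G_I^{-1})_{tu}\,\xi_u,
\end{equation}
where $G_I$ is the principal submatrix of $G$ indexed by $I$.

\subsection{Domination}\label{s3.2}

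In this subsection, $G$ is positive definite and $\cV$ is
$c$-bounded. For $x\in X$ and $\xi\in E$, we write $x\prec\xi$ if
$\|e_sx\|\leq\xi_s$, for all $s\in S$.

\begin{lemma}\label{lemdom}
Assume that $x\prec\xi$.
\begin{enumerate}[$($i$)$]
\item\label{lemdom.1} For every scan $a$, we have
$a(\cV)x\prec a(\cE)\xi$.
\item\label{lemdom.2} We have $\|x-p_Sx\|\leq\|\xi\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\neq t$ and let $f$ be the orthogonal projection onto
$V_s^\perp\cap V_t^\perp$. Since $fe_s=fe_t=f$, we have
\begin{displaymath}
e_sp_t=(1-f)e_s-(e_se_t-f)e_t.
\end{displaymath}
The norm of $e_se_t-f$ is the Friedrichs cosine of $V_s^\perp$ and
$V_t^\perp$, so it is at most $c_{st}$. Therefore
\begin{displaymath}
\|e_sp_tx\|\leq\|e_sx\|+c_{st}\|e_tx\|\leq\xi_s+c_{st}\xi_t
=(\pi_t\xi)_s.
\end{displaymath}
For $s=t$, both $e_sp_tx$ and $(\pi_t\xi)_s$ vanish. Thus
$p_tx\prec\pi_t\xi$. The relation $\prec$ is preserved under limits.
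Applying the projections indexed by the elements of $I$ in cyclic
order, we get $p_Ix\prec\pi_I\xi$. The relation $\prec$ is also
preserved under convex combinations, and claim~\eqref{lemdom.1}
follows.

Let $t_1,t_2,\dots$ run through $S$ in cyclic order. Starting from
$x^{(0)}=x$ and $\xi^{(0)}=\xi$, set $x^{(k)}=p_{t_k}x^{(k-1)}$ and
$\xi^{(k)}=\pi_{t_k}\xi^{(k-1)}$. By claim~\eqref{lemdom.1},
\begin{displaymath}
\|x^{(k-1)}\|^2-\|x^{(k)}\|^2=\|e_{t_k}x^{(k-1)}\|^2\leq
\big(\xi^{(k-1)}_{t_k}\big)^2=\|\xi^{(k-1)}\|^2-\|\xi^{(k)}\|^2.
\end{displaymath}
Summing over $k$ gives $\|x\|^2-\|p_Sx\|^2\leq\|\xi\|^2$, which is
claim~\eqref{lemdom.2}.
\end{proof}

\subsection{The optimal rate}\label{s3.3}

For a bounded operator $A$, let $\rho(A)=\lim_k\|A^k\|^{1/k}$ be its
spectral radius.

\begin{theorem}\label{thmproj}
Let $a$ be a scan.
\begin{enumerate}[$($i$)$]
\item\label{thmproj.1} If $G$ is positive definite, then, for every
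$c$-bounded family $\cV$,
\begin{displaymath}
\rho(a(\cV)-p_S)\leq\rho(a(\cE))\quad\text{ and }\quad
\|a(\cV)-p_S\|\leq\|a(\cE)\|.
\end{displaymath}
Both bounds are attained for $\cV=\cE$.
\item\label{thmproj.2} Assume that $G$ is not positive definite, but
that $G_I$ is positive definite for each letter $I$ of $a$. Then the
supremum of $\rho(a(\cV)-p_S)$ over all $c$-bounded families
equals $1$, and so does that of $\|a(\cV)-p_S\|$.
\end{enumerate}
\end{theorem}

The condition on letters in claim~\eqref{thmproj.2} is automatic if
all letters are singletons. So the theorem covers all averages of
products of the $p_s$, for every $c$.

\begin{proof}
Set $A=a(\cV)$ and define $\xi\in E$ by $\xi_s=1$, for all $s$. Every
unit vector $x$ satisfies $x\prec\xi$. By Lemma~\ref{lemdom}, for
$k\geq 1$,
\begin{displaymath}
\|(A-p_S)^kx\|=\|A^kx-p_SA^kx\|\leq\|a(\cE)^k\xi\|.
\end{displaymath}
This gives the inequality for spectral radii. Let $a^*$ be obtained
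from $a$ by reversing all words. Then $a^*a$ is a scan and
$(a^*a)(\cV)-p_S=(A-p_S)^*(A-p_S)$. Hence
\begin{displaymath}
\|A-p_S\|^2=\rho\big((a^*a)(\cV)-p_S\big)\leq
\rho\big((a^*a)(\cE)\big)=\|a(\cE)\|^2.
\end{displaymath}
This proves claim~\eqref{thmproj.1}.

For claim~\eqref{thmproj.2}, set $G(\theta)=1-\theta c$. There is a
smallest $\theta_0\in(0,1]$ for which $G(\theta_0)$ is singular. For
$0\leq\theta<\theta_0$, the matrix $G(\theta)$ is positive definite
and the corresponding family $\cE_\theta$ is $c$-bounded. For a
letter $I$ of $a$, the matrix $G(\theta)_I$ is positive definite on
the whole interval $[0,1]$. So, by \eqref{eqpi}, the matrix of
$a(\cE_\theta)$ in the coordinates $\xi_s$ has a limit $B$ as
$\theta\to\theta_0$.

Let $\delta\neq 0$ be a row vector with $\delta G(\theta_0)=0$.
Formula~\eqref{eqpi} shows that $\delta B=\delta$. By continuity of
eigenvalues, $\rho(a(\cE_\theta))$ tends to $\rho(B)\geq 1$. On the
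other hand, we always have
$\rho(a(\cV)-p_S)\leq\|a(\cV)(1-p_S)\|\leq 1$. The claim follows.
\end{proof}

\section{Spectral gaps}\label{s4}

\subsection{The reflection module}\label{s4.1}

Let $(W,S)$ be a Coxeter system of finite rank in which all orders
$m_{st}$ are finite. We now allow parameters $q_s>0$, with $q_s=q_t$
whenever $s$ and $t$ are conjugate, and let $\bH$ be the
corresponding Hecke algebra. An $\bH$-module is {\em unitary} if it
is a Hilbert space on which all $T_s$ are self-adjoint. Then
$p_s=(T_s+1)/(q_s+1)$ is an orthogonal projection, and the images of
the $p_s$ form a family $\cV$ as in Subsection~\ref{s3.1}. The
{\em trivial} module is the one-dimensional module with $p_s=1$, for
all $s$.

For $s\neq t$, set $c_{st}=0$ if $m_{st}=2$. Otherwise, define
$c_{st}\in(0,1)$ by
\begin{equation}\label{eqc}
c_{st}^2=\frac{q_s+q_t+2\sqrt{q_sq_t}\cos(2\pi/m_{st})}
{(1+q_s)(1+q_t)}.
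\end{equation}
Let $G$, $E$ and $\pi_s$ be associated with this matrix $c$. The
module in claim~\eqref{lemrefl.2} below is the {\em reflection
module} of \cite{CIK}.

\begin{lemma}\label{lemrefl}
\hspace{1mm}
\begin{enumerate}[$($i$)$]
\item\label{lemrefl.1} For any unitary module, the family $\cV$ is
$c$-bounded.
\item\label{lemrefl.2} The assignment $p_s\mapsto\pi_s$ makes $E$ an
$\bH$-module.
\item\label{lemrefl.3} If $W$ is finite, then $G$ is positive
definite. If, in addition, $(W,S)$ is irreducible, then $E$ is simple.
\end{enumerate}
\end{lemma}

\begin{proof}
The Hecke algebra of $\{s,t\}$ is semi-simple, and its simple modules
have dimension one or two. The two-dimensional ones are indexed by
the integers $j$ with $0<j<m_{st}/2$. On them, $p_s$ and $p_t$ have
rank one, and $\operatorname{tr}(p_sp_t)$ is given by \eqref{eqc}
with $2\pi$ replaced by $2\pi j$, see \cite[Theorem~8.3.1]{GP}. The
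Friedrichs cosine on such a unitary module is the square root of this
trace, which is largest for $j=1$. On a one-dimensional module it is
zero. This proves claim~\eqref{lemrefl.1}.

As $c_{st}<1$, the space $E$ is the direct sum of the plane spanned
by $\alpha_s$ and $\alpha_t$ and of its orthogonal complement. On the
complement, $\pi_s=\pi_t=1$. On the plane, $\pi_s$ and $\pi_t$
commute if $m_{st}=2$. Otherwise they are idempotents of rank one
with $\operatorname{tr}(\pi_s\pi_t)=c_{st}^2\in(0,1)$. This
determines the pair up to conjugation, so we get the module with
$j=1$. Claim~\eqref{lemrefl.2} follows.

Let $W$ be finite. As in Subsection~\ref{s2.3}, the regular module is
unitary and $\bH$ is semi-simple. The radical of the form on $E$ is a
submodule on which all $\pi_s$ are the identity. A complementary
submodule must contain each $(1-\pi_s)E=\mathbb{R}\alpha_s$, so the
radical is zero. Thus $G$ is non-degenerate on the connected set of
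all positive parameters. When all $q_s=1$, it is the Gram matrix of
the simple roots, so it is positive definite for all parameters.
Finally, a non-zero submodule of $E$ contains some $\alpha_s$, by
non-degeneracy. It then contains every $\alpha_t$ with $c_{st}\neq 0$.
This proves claim~\eqref{lemrefl.3}.
\end{proof}

\subsection{Block dynamics on buildings}\label{s4.2}

Consider a finite building of type $(W,S)$ in which each panel of
type $s$ has $q_s+1$ chambers. Every finite thick building has this
property. The adjacency operators make the space $X$ of functions on
chambers a unitary $\bH$-module. Here $p_I$ averages over the
residues of type $I$, and $p_S$ is the projection onto the constants.
So a scan $a$ defines a Markov chain on the chambers: one chooses a
word at random and resamples the chamber successively in the residues
prescribed by its letters.

\begin{theorem}\label{thmbuild}
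Assume that $G$ is positive definite. Then, for every unitary
$\bH$-module and every scan $a$, we have
\begin{displaymath}
\rho(a(\cV)-p_S)\leq\rho(a(\cE))\quad\text{ and }\quad
\|a(\cV)-p_S\|\leq\|a(\cE)\|.
\end{displaymath}
For the module $X$ of a finite building, the assumption on $G$ holds
and both inequalities are equalities. In particular, the spectral gap
of $\sum_I\omega_I(1-p_I)$ on $X$ is the lowest eigenvalue of
$\sum_I\omega_I(1-\pi_I)$ on $E$.
\end{theorem}

\begin{proof}
The inequalities follow from Lemma~\ref{lemrefl}\eqref{lemrefl.1} and
Theorem~\ref{thmproj}. For a finite building, $G$ is positive
definite by Lemma~\ref{lemrefl}\eqref{lemrefl.3}. Applying the $T_w$
to the characteristic function of one chamber gives non-zero
functions with disjoint supports. Hence $X$ contains the regular
module, and therefore every simple summand of $E$. None of these
summands is trivial, so they lie in the kernel of $p_S$. This gives
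equality of the spectral radii. Applying it to the scan $a^*a$ gives
equality of the norms.

For the last claim, we may assume that $\sum_I\omega_I=1$. We then
apply the above to the positive semi-definite operator
$\sum_I\omega_Ip_I$.
\end{proof}

The same proof gives equalities for the regular module of a finite
$W$, with any positive parameters. This module is the space of
functions on $W$ with the Mallows measure, and $p_I$ is the
conditional expectation with respect to the cosets $W_Iw$.

\subsection{Arbitrary positive elements}\label{s4.3}

We return to the setup of Section~\ref{s2}, so $W$ is finite and all
parameters are equal to $q$. For a finite dimensional module $N$, let
$\rho_N(a)$ be the spectral radius of $a$ on $N$.

\begin{theorem}\label{thmgap}
Assume that $(W,S)$ is irreducible. Then $\rho_N(a)\leq\rho_E(a)$,
for every positive $a\in\bH$ and every non-trivial simple module $N$.
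\end{theorem}

\begin{proof}
All simple reflections lie in one two-sided cell $\mathcal{J}$, see
\cite[Proposition~3.8]{Lu1} or \cite[Proposition~1]{KoM}. Every
$w\neq e$ satisfies $s\leq_L w$ for some $s\in S$, so $\mathcal{J}$
is the minimum among the two-sided cells other than $\{e\}$.
Multiplication by $w_0$ reverses $\leq_{LR}$, see
\cite[Corollary~11.7]{Lu2}. Hence $w_0\mathcal{J}$ is the maximum
among the two-sided cells other than $\{w_0\}$.

The module $M_{\{w_0\}}$ is trivial, and the trivial module occurs
only once in the regular module. So the non-trivial simple modules
are exactly the summands of the $M_\cL$ with $\cL\neq\{w_0\}$. Fix
such an $\cL$ together with an embedding $E\subset M_\cL$, and fix a
left cell $\cL'\subset w_0\mathcal{J}$.

Consider the full element $b=|S|^{-1}\sum_sp_s$, which comes from a
scan. The module $M_{\cL'}$ admits a unitary structure and has no
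trivial summands. So Theorems~\ref{thmorder} and \ref{thmbuild} give
\begin{displaymath}
\rho_E(b)\leq\rho_\cL(b)\leq\rho_{\cL'}(b)\leq\rho_E(b).
\end{displaymath}
Thus these numbers are equal, and
Theorem~\ref{thmorder}\eqref{thmorder.2} forces
$\cL\subset w_0\mathcal{J}$. As $b$ is positive semi-definite on $E$,
the number $\rho_E(b)=\rho_\cL(b)$ is an eigenvalue of $b$ on $E$. On
$M_\cL$, this eigenvalue is simple, and its eigenvector $v$ has
strictly positive entries. Consequently, $v\in E$.

Now let $a$ be positive. Its powers act on $M_\cL$ by non-negative
matrices, and $v$ is strictly positive. Therefore
\begin{displaymath}
\rho_\cL(a)=\lim_k\|a^kv\|^{1/k}\leq\rho_E(a).
\end{displaymath}
Finally, $N$ is a summand of some $M_{\cL''}$ with
$\cL''\neq\{w_0\}$. Then $\cL''\leq_{LR}\cL$, and
Theorem~\ref{thmorder}\eqref{thmorder.1} gives
$\rho_N(a)\leq\rho_{\cL''}(a)\leq\rho_\cL(a)$.
\end{proof}

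For instance, if $P_{y,w}=1$ for all $y\leq w$, then
$\sum_{y\leq w}T_y$ is positive. So, for $q=1$, the theorem applies to
all mixtures and convolutions of the uniform measures on rationally
smooth lower Bruhat intervals.

\subsection{Examples}\label{s4.4}

Take a finite building of irreducible type and of rank at least two,
with all parameters equal to $q$. Let $h$ be the Coxeter number of
$W$. Here $c_{st}=\frac{2\sqrt q}{1+q}\cos\frac{\pi}{m_{st}}$, so the
largest eigenvalue of $c$ is
\begin{displaymath}
\kappa=\frac{2\sqrt q}{1+q}\cos\frac{\pi}{h}.
\end{displaymath}
The operator $\sum_s(1-\pi_s)$ has the same eigenvalues as $G$. Hence
the spectral gap of $\sum_s(1-p_s)$ on the chambers equals $1-\kappa$.

Split $S$ into two sets $I$ and $I'$, each consisting of pairwise
commuting reflections. The spans of $\{\alpha_s:s\in I\}$ and of
$\{\alpha_s:s\in I'\}$ have Friedrichs cosine $\kappa$. Therefore the
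even-odd scan $p_Ip_{I'}$ has second singular value $\kappa$ and
second eigenvalue $\kappa^2$.

For arbitrary parameters, apply Theorem~\ref{thmbuild} to the word
with the letters $S\setminus\{s\}$ and $S\setminus\{t\}$. The second
singular value of the normalized incidence matrix between the
vertices of types $s$ and $t$ is then
\begin{displaymath}
\frac{(G^{-1})_{st}}{\sqrt{(G^{-1})_{ss}\,(G^{-1})_{tt}}}.
\end{displaymath}

\begin{thebibliography}{9999}

\bibitem[AK]{AK} G.~Alon, G.~Kozma. Ordering the representations of
$S_n$ using the interchange process. Canad. Math. Bull. {\bf 56}
(2013), 13--30.

\bibitem[AKP]{AKP} G.~Alon, G.~Kozma, D.~Puder. On the Aldous-Caputo
spectral gap conjecture for hypergraphs. arXiv:2311.02505.

\bibitem[CLR]{CLR} P.~Caputo, T.~Liggett, T.~Richthammer. Proof of
Aldous' spectral gap conjecture. J. Amer. Math. Soc. {\bf 23} (2010),
831--851.

\bibitem[CIK]{CIK} C.~Curtis, N.~Iwahori, R.~Kilmoyer. Hecke algebras
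and characters of parabolic type of finite groups with $(B,N)$-pairs.
Publ. Math. IH\'ES {\bf 40} (1971), 81--116.

\bibitem[De]{De} F.~Deutsch. The angle between subspaces of a Hilbert
space. In: Approximation theory, wavelets and applications, Kluwer,
1995, 107--130.

\bibitem[DH]{DH} F.~Deutsch, H.~Hundal. The rate of convergence for
the method of alternating projections, II. J. Math. Anal. Appl.
{\bf 205} (1997), 381--405.

\bibitem[DR]{DR} P.~Diaconis, A.~Ram. Analysis of systematic scan
Metropolis algorithms using Iwahori-Hecke algebra techniques.
Michigan Math. J. {\bf 48} (2000), 157--190.

\bibitem[Do]{Do} R.~Dobrushin. Prescribing a system of random
variables by conditional distributions. Theory Probab. Appl. {\bf 15}
(1970), 458--486.

\bibitem[EW]{EW} B.~Elias, G.~Williamson. The Hodge theory of Soergel
bimodules. Ann. of Math. (2) {\bf 180} (2014), 1089--1136.

\bibitem[GP]{GP} M.~Geck, G.~Pfeiffer. Characters of finite Coxeter
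groups and Iwahori-Hecke algebras. Oxford University Press, 2000.

\bibitem[Ha]{Ha} T.~Hakobyan. The ordering of energy levels for
$SU(n)$ symmetric antiferromagnetic chains. Nuclear Phys. B {\bf 699}
(2004), 575--594.

\bibitem[Hal]{Hal} I.~Halperin. The product of projection operators.
Acta Sci. Math. (Szeged) {\bf 23} (1962), 96--99.

\bibitem[Ka]{Ka} M.~Kassabov. Subspace arrangements and property T.
Groups Geom. Dyn. {\bf 5} (2011), 445--477.

\bibitem[KW]{KW} S.~Kayalar, H.~Weinert. Error bounds for the method
of alternating projections. Math. Control Signals Systems {\bf 1}
(1988), 43--59.

\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig. Representations of Coxeter
groups and Hecke algebras. Invent. Math. {\bf 53} (1979), 165--184.

\bibitem[KiM]{KiM} T.~Kildetoft, V.~Mazorchuk. Special modules over
positively based algebras. Doc. Math. {\bf 21} (2016), 1171--1192.

\bibitem[KoM]{KoM} H.~Ko, V.~Mazorchuk. $2$-representations of small
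quotients of Soergel bimodules in infinite types. Preprint, arXiv,
2018.

\bibitem[LM]{LM} E.~Lieb, D.~Mattis. Ordering energy levels of
interacting spin systems. J. Math. Phys. {\bf 3} (1962), 749--751.

\bibitem[Lu1]{Lu1} G.~Lusztig. Some examples of square integrable
representations of semisimple $p$-adic groups. Trans. Amer. Math.
Soc. {\bf 277} (1983), 623--653.

\bibitem[Lu2]{Lu2} G.~Lusztig. Hecke algebras with unequal
parameters. CRM Monograph Series {\bf 18}, Amer. Math. Soc., 2003.

\bibitem[NNS]{NNS} B.~Nachtergaele, S.~Ng, S.~Starr. Ferromagnetic
ordering of energy levels for $U_q(\mathfrak{sl}_2)$ symmetric spin
chains. arXiv:1105.5264.

\bibitem[NSS]{NSS} B.~Nachtergaele, W.~Spitzer, S.~Starr.
Ferromagnetic ordering of energy levels. J. Stat. Phys. {\bf 116}
(2004), 719--738.

\bibitem[Op]{Op} I.~Oppenheim. Angle criteria for uniform convergence
of averaged projections and cyclic or random products of projections.
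Israel J. Math. {\bf 223} (2018), 343--362.

\bibitem[Wi]{Wi} D.~Wilson. Mixing times of lozenge tiling and card
shuffling Markov chains. Ann. Appl. Probab. {\bf 14} (2004),
274--325.

\end{thebibliography}

\end{document}
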